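\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}

\title{Tverberg and van Kampen-Flores theorems for polyhedral complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The topological Tverberg theorem concerns continuous maps into $\R^d$ from the simplex of dimension $N=(r-1)(d+1)$, where $r$ is a prime power. We prove that for $r\ge3$, it holds for a strongly connected polyhedral complex of dimension at least $N-\max\{1,r/15\}$ if and only if the complex has more than $N$ vertices. This is false in dimension $N-r+1$. We also prove that the Tverberg theorem, the generalized van Kampen-Flores theorem and Frick and Harrison's chirality theorem hold for every polyhedral complex with a non-trivial homology class of large enough degree, in particular for all polyhedral spheres and closed manifolds of the classical dimensions.
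\end{abstract}

\maketitle

\section{Introduction}

Throughout, let $r\ge2$ be a power of a prime $p$, let $d,n\ge1$, and put $N=(r-1)(d+1)$. The topological Tverberg theorem \cite{BSS,O,V1} says that for every continuous map $f\colon\Delta^N\to\R^d$, some $r$ pairwise disjoint faces of $\Delta^N$ have images with a common point. The generalized van Kampen-Flores theorem \cite{S,V2} says the same about the $n$-skeleton $\Delta^{r(n+2)-2}_n$, provided $(r-1)d\le rn$. For $r=2$ and $d=2n$, it is the theorem of van Kampen and Flores \cite{F,K}.

It is natural to ask which cell complexes can replace the simplex. A convex $N$-polytope can, because its boundary is a refinement of $\partial\Delta^N$ by a theorem of Gr\"unbaum \cite{G}. The question for spheres that are not boundaries of polytopes is discussed in \cite{BK,HKTT}. Hasui, Kishimoto, Takeda and Tsutaya \cite{HKTT} proved the topological Tverberg theorem for complexes satisfying a condition called complementary acyclicity, and verified this condition for simplicial $(N-1)$-spheres. Kishimoto and Matsushita \cite{KM} proved the generalized van Kampen-Flores theorem under the same kind of condition, hence for simplicial mod $p$ homology $(r(n+2)-3)$-spheres. Smaller dimensions are known to suffice for special polytopes \cite{SZ,Si}, and Avvakumov and Karasev \cite{AK} recently proved the affine theorem, with any number of parts, for $N$-polytopes and simplicial $N$-balls.

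These results rest on convexity or on global acyclicity. We will show that neither is needed, and that for $r\ge3$, in a range of dimensions extending below $N$, the answer depends only on the number of vertices. We first fix terminology. A \emph{face} of a regular CW complex is a closed cell.

\begin{definition}
A \emph{polyhedral complex} is a finite regular CW complex in which the intersection of any two faces is empty or a face. An $m$-dimensional polyhedral complex is \emph{strongly connected} if it is the union of its $m$-faces, and any two $m$-faces are joined by a sequence of $m$-faces in which consecutive members share an $(m-1)$-face.
\end{definition}

Faces are not assumed to be convex polytopes. Following \cite{HKTT}, we call $X$ \emph{$(d,r)$-Tverberg} if every continuous map $f\colon X\to\R^d$ admits pairwise disjoint faces $\sigma_1,\ldots,\sigma_r$ with $f(\sigma_1)\cap\cdots\cap f(\sigma_r)\ne\emptyset$. Otherwise $X$ is called \emph{almost $r$-embeddable} into $\R^d$. There are two simple ways to fail to be $(d,r)$-Tverberg.

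\begin{example}
\label{few vertices}
A polyhedral complex $X$ with at most $N$ vertices is not $(d,r)$-Tverberg. Indeed, send the vertices of $X$ to those of a $d$-simplex in $\R^d$, at most $r-1$ to each, and extend this skeleton by skeleton so that each face is mapped into the convex hull of the images of its vertices. A point of the simplex has a positive barycentric coordinate, and so it lies in the images of at most $r-1$ pairwise disjoint faces.
\end{example}

\begin{example}
\label{tube}
Let $X=\Delta^{d(r-1)-1}\times[0,L]$, where $[0,L]$ is subdivided at the integers. Take $g\colon\Delta^{d(r-1)-1}\to\R^{d-1}$ as in Example \ref{few vertices}. Disjoint faces of $X$ that reach a common height project to disjoint faces of the simplex. Hence $g\times1$ shows that $X$ is not $(d,r)$-Tverberg. This $X$ is a ball of dimension $N-r+1$ with as many vertices as we like.
\end{example}

Our main theorem says that in slightly larger dimensions, Example \ref{few vertices} is the only obstruction.

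\begin{theorem}
\label{main}
Let $r\ge3$, and let $X$ be a strongly connected polyhedral complex with
\[
\dim X\ge N-\max\{1,r/15\}.
\]
Then $X$ is $(d,r)$-Tverberg if and only if it has at least $N+1$ vertices.
\end{theorem}

By Example \ref{tube}, the bound on the dimension is best possible for $r=3$, and for all $r$, the allowed value of $N-\dim X$ is best possible up to a constant factor. We do not determine the best constant. The same example shows that the theorem fails for $r=2$. The following theorem includes this case.

\begin{theorem}
\label{main 2}
Let $X$ be a polyhedral complex such that $H_i(X;A)\ne0$ for some $i\ge N-1$ and some abelian group $A$. Then $X$ is $(d,r)$-Tverberg.
\end{theorem}

\begin{corollary}
Every polyhedral decomposition of a closed $(N-1)$-manifold, in particular every polyhedral $(N-1)$-sphere, is $(d,r)$-Tverberg.
\end{corollary}

The condition on intersections of faces cannot be dropped: in the sphere with two cells in each dimension, the only disjoint faces are the two vertices. Next, we state the van Kampen-Flores form of these theorems.

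\begin{theorem}
\label{vKF}
Let $(r-1)d\le rn$, and put $M=(r-1)(d+2)$. Let $X$ be a polyhedral complex satisfying one of the following conditions:
\begin{enumerate}
\item $H_i(X;A)\ne0$ for some $i\ge M-1$ and some abelian group $A$;
\item $r\ge3$, and $X$ is strongly connected, has dimension at least $M-\max\{1,r/15\}$, and has at least $M+1$ vertices.
\end{enumerate}
Then the $n$-skeleton $X_n$ is not almost $r$-embeddable into $\R^d$.
\end{theorem}

Since $M-1\le r(n+2)-3$, this contains the results of \cite{KM} on simplicial homology spheres. It also gives:

\begin{corollary}
The $n$-skeleton of a polyhedral decomposition of a closed $(2n+1)$-manifold never embeds into $\R^{2n}$.
\end{corollary}

For balls, we get a complete answer.

\begin{theorem}
\label{ball}
Let $X$ be a polyhedral complex homeomorphic to the $(2n+1)$-ball. Then $X_n$ embeds into $\R^{2n}$ if and only if $X_n\subset\partial X$.
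\end{theorem}

An embedding into a Euclidean space is \emph{chiral} if it is not isotopic, through embeddings, to its composite with a reflection. Frick and Harrison \cite{FH} proved that all embeddings $\Delta^{2n+2}_n\to\R^{2n+1}$ are chiral, and this was extended in \cite{KM} to skeleta of simplicial mod $2$ homology spheres. Our method gives:

\begin{theorem}
\label{chiral}
Let $X$ be a polyhedral complex such that $H_i(X;A)\ne0$ for some $i\ge2n+1$ and some abelian group $A$. Then every embedding $X_n\to\R^{2n+1}$ is chiral.
\end{theorem}

Instead of computing the homology of a configuration space of $X$, we will find a small simplicial complex in $X$ at the level of chains. This is a version of the homological minors of Wagner \cite{W} (see also \cite{GPPTW}). Using a flag of faces for this purpose goes back to Gr\"unbaum \cite{G}, and related minors were used for graphs of manifolds by Barnette \cite{B} and for skeleta of simplicial spheres by Nevo and Wagner \cite{N,NW}. Section \ref{Minors} gives the basic constructions. Section \ref{Many vertices} shows that extra vertices always produce, as a minor, the independence complex of a graph of small degree. Section \ref{Proofs} proves Theorems \ref{main} and \ref{main 2}, Section \ref{Chirality} proves Theorems \ref{ball} and \ref{chiral}, and Section \ref{Constraint method} proves Theorem \ref{vKF}.

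\section{Homological minors of a polyhedral complex}\label{Minors}

This section constructs minors from a flag of faces. Let $X$ be a polyhedral complex. We write $\widetilde{C}(X)$ for its augmented cellular chain complex over $\Z/p$, and in this section we count $\emptyset$ as a face of dimension $-1$. A subcomplex is \emph{acyclic} if its augmented chain complex is exact, so that an acyclic subcomplex is non-empty. We write $V(Y)$ for the vertex set of a subcomplex $Y$, and $Y[U]$ for the union of the faces of $Y$ whose vertices all belong to a set $U$.

\begin{definition}
A simplicial complex $K$ is a \emph{minor} of $X$ if there are pairwise disjoint sets $V_a\subset V(X)$, indexed by the vertices $a$ of $K$, and a chain map $\varphi\colon\widetilde{C}(K)\to\widetilde{C}(X)$ such that $\varphi(\emptyset)=\emptyset$ and $\varphi(S)$ is supported on $X[V_S]$ for each simplex $S$ of $K$, where $V_S=\bigcup_{a\in S}V_a$.
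\end{definition}

By the acyclic carrier theorem, $\varphi$ exists as soon as the complexes $X[V_S]$, for $S\ne\emptyset$, contain acyclic subcomplexes which increase with $S$. If $K$ is a minor of $X$, then every $n$-dimensional subcomplex of $K$ is a minor of $X_n$.

\begin{lemma}
\label{acyclic}
Let $F\subsetneq H$ be faces of $X$, and let $U\subset V(F)$. Then $H[U\cup(V(H)-V(F))]$ is acyclic.
\end{lemma}

\begin{proof}
For a face $\sigma\subset F$, let $C_\sigma$ be the quotient complex of $\widetilde{C}(H)$ spanned by the faces containing $\sigma$. We first show that $C_\sigma$ is exact. This is clear for $\sigma=\emptyset$. Otherwise, take a point $x$ in the open cell of $\sigma$. For each face $E\supset\sigma$, the space $E-x$ deformation retracts onto $\partial E-x$. So $H-x$ deformation retracts onto the union of the faces of $H$ not containing $\sigma$. Hence the homology of $C_\sigma$ is $H_*(H,H-x;\Z/p)$, which vanishes because $x$ is a boundary point of the ball $H$.

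Let $D_\sigma$ be the subquotient of $\widetilde{C}(H)$ spanned by the faces $E$ with $E\cap F=\sigma$. Since $E\cap F$ is always a face, we can filter $C_\sigma$ by $\dim(E\cap F)$. The associated graded complex is the direct sum of the $D_\tau$ for $\sigma\subset\tau\subset F$. By descending induction on $\dim\sigma$, every $D_\sigma$ is therefore exact. The same filtration on the complex in the statement has as its associated graded complex the direct sum of the $D_\sigma$ for $V(\sigma)\subset U$. Thus it is acyclic.
\end{proof}

Taking $U=\emptyset$, we see that a proper face of $H$ misses some vertex of $H$. Consequently, a face whose vertices all lie in a face $H$ is contained in $H$, and $X[U]=H[U]$ for $U\subset V(H)$.

A \emph{flag} of an $m$-face $H$ is a sequence of faces $\emptyset=F_{-1}\subset F_0\subset\cdots\subset F_m=H$ with $\dim F_i=i$. Every face of $H$ is a member of some flag. We call the sets $V_i=V(F_i)-V(F_{i-1})$, for $i=0,\ldots,m$, the \emph{classes} of the flag.

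\begin{lemma}
\label{flag}
The classes of a flag have the following properties.
\begin{enumerate}
\item For each non-empty $S\subset\{0,\ldots,m\}$, the complex $X[V_S]$ is acyclic. In particular, each class is non-empty.
\item A face of $X$ meets all of $V_0,\ldots,V_k$ if and only if it contains $F_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{acyclic} to $F_{i-1}\subset F_i$, where $i=\max S$. If a face $E$ meets $V_0,\ldots,V_k$, then the non-empty faces $E\cap F_0,\ldots,E\cap F_k$ are strictly increasing. Then $\dim(E\cap F_k)\ge k$, that is, $E\supset F_k$. The converse follows from (1).
\end{proof}

Let $[s]$ denote the discrete complex with $s$ vertices.

\begin{proposition}
\label{basic minors}
\begin{enumerate}
\item If $F\subsetneq H$ are faces and $K$ is a minor of $F$, then the cone over $K$ is a minor of $H$.
\item If $X$ has an $m$-face, then $\Delta^m$ is a minor of $X$.
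\item If an $(m-1)$-face of $X$ lies in $s$ distinct $m$-faces, then $\Delta^{m-1}*[s]$ is a minor of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), assign $V(H)-V(F)$ to the apex. By Lemma \ref{acyclic}, $H[V_S]$ is acyclic for each simplex $S$ containing the apex, so the chain map extends over the cone. Statement (2) follows from Lemma \ref{flag}. For (3), let $R$ be the $(m-1)$-face, and let $H_1,\ldots,H_s$ be the $m$-faces. Any two of the $H_j$ intersect exactly in $R$. So the classes of a flag of $R$ and the sets $V(H_j)-V(R)$ are pairwise disjoint, and Lemma \ref{flag} applies to each $H_j$.
\end{proof}

The next construction is needed only for $r=2$. It does not use acyclic carriers. Here $\Delta^{-1}*K$ means $K$.

\begin{proposition}
\label{cycle}
Let $p=2$, let $F$ be a face of dimension $k\ge-1$, and let $m>k$. Let $z$ be a non-empty set of $m$-faces containing $F$ such that every $(m-1)$-face containing $F$ lies in an even number of members of $z$. Then $\Delta^k*\partial\Delta^{m-k}$ is a minor of $X$.
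\end{proposition}

\begin{proof}
We may assume that $X$ is the union of the members of $z$. Choose a flag with $F_k=F$ and $F_m\in z$. Let $V_0,\ldots,V_m$ be its classes, and put $V_{m+1}=V(X)-V(F_m)$. Let $I=\{0,\ldots,k\}$ and $J=\{k+1,\ldots,m+1\}$. We identify $K=\Delta^k*\partial\Delta^{m-k}$ with the complex of those subsets of $I\cup J$ which do not contain $J$.

For a face $E$, let $\mu(E)$ be the set of all $i$ such that $E$ misses $V_i$. By Lemma \ref{flag}, $\mu(E)\cap I=\emptyset$ if and only if $E\supset F$. Moreover, $\mu(E)$ is never empty, because the only face meeting all of $V_0,\ldots,V_m$ is $F_m$, and $\mu(F_m)=\{m+1\}$.

Let $Q$ be the chain complex over $\Z/2$ whose basis consists of the pairs $(E,B)$ with $B\subset\mu(E)$ and $B\cap J\ne\emptyset$. The degree of $(E,B)$ is $\dim E+|B|-1$, and
\[
\partial(E,B)=(\partial E,B)+\sum_{b\in B}(E,B-b),
\]
where the terms with $(B-b)\cap J=\emptyset$ are omitted. Let $C$ be the quotient of $\widetilde{C}(X)$ spanned by the faces containing $F$. Define a chain map $\varepsilon\colon Q\to C$ by sending $(E,\{b\})$ to $E$ for $E\supset F$, and all other basis elements to zero.

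Filter both complexes by $\dim E$. The graded piece of $Q$ belonging to $E$ is the quotient of the augmented chain complex of the simplex on $\mu(E)$ by that of the simplex on $\mu(E)\cap I$. It is exact if $E\not\supset F$. If $E\supset F$, its homology is one-dimensional and generated by any $(E,\{b\})$. Thus $\varepsilon$ is a quasi-isomorphism.

By assumption, $z$ is an $m$-cycle of $C$, and $C_{m+1}=0$. So there is an $m$-cycle $\sum_B(c_B,B)$ of $Q$ which $\varepsilon$ maps to $z$. Here $c_B$ is a chain of dimension $m+1-|B|$ supported on faces missing $V_B$, and the cycle condition reads
\[
\partial c_B=\sum_{b\notin B}c_{B\cup b}.
\]
For a simplex $S$ of $K$, possibly empty, put $\varphi(S)=c_B$ with $B=(I\cup J)-S$. Then $\varphi$ is a chain map, and $\varphi(S)$ is supported on $X[V_S]$.

It remains to show that $\varphi(\emptyset)\ne0$. By the acyclic carrier theorem, there is a chain map $\psi\colon\widetilde{C}(X)\to\widetilde{C}(\Delta^{m+1})$ such that $\psi(\emptyset)=\emptyset$ and $\psi(E)$ is supported on the simplex $(I\cup J)-\mu(E)$. Let $\chi$ be any chain map from a subcomplex of $\Delta^{m+1}$ to $X$ such that $\chi(S)$ is supported on $X[V_S]$, and write $\chi(\emptyset)=\lambda\cdot\emptyset$. Then $\psi\chi(S)$ is a multiple of $S$, and taking boundaries shows inductively that $\psi\chi(S)=\lambda S$.

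Put $S_0=\{0,\ldots,m\}$. Taking for $\chi$ the chain map from $\Delta^m$ to $F_m$ provided by Lemma \ref{flag}, we get $\psi(F_m)=S_0$. On the other hand, $\varphi(S_0)=F_m$, since $F_m\in z$ and $\mu(F_m)=\{m+1\}$. Taking $\chi=\varphi$, we now get $\lambda=1$, completing the proof.
\end{proof}

\begin{corollary}
\label{homology minors}
Suppose that $H_i(X;A)\ne0$ for some $i\ge m\ge1$ and some abelian group $A$. Then $\Delta^{m-1}*[2]$ is a minor of $X$. If $p=2$, then $\partial\Delta^{m+1}$ or $\Delta^{m-1}*[3]$ is a minor of $X$ as well.
\end{corollary}

\begin{proof}
There is a non-zero cellular $m$-cycle with coefficients in some abelian group: if $i>m$, take the boundary of an $(m+1)$-face. Let $z$ be its support. Since incidence numbers are $\pm1$, each $(m-1)$-face of a member of $z$ lies in at least two members. So the first statement follows from Proposition \ref{basic minors}. If some $(m-1)$-face lies in three members, the same proposition gives $\Delta^{m-1}*[3]$. Otherwise, we apply Proposition \ref{cycle} with $F=\emptyset$.
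\end{proof}

\section{Complexes with many vertices}\label{Many vertices}

This section shows that the vertices of $X$ in excess of $\dim X+1$ can be retained in a minor, at the cost of a few forbidden pairs per vertex. The \emph{independence complex} $\Ind(\Gamma)$ of a graph $\Gamma$ is the complex of its independent vertex sets. Taking a cone over $\Ind(\Gamma)$ amounts to adding an isolated vertex to $\Gamma$. We begin with the case where all faces are small.

\begin{lemma}
\label{small faces}
Let $k,t\ge1$, and let $v\in\{k+t+1,k+t+2\}$. Let $Y$ be a strongly connected $k$-dimensional polyhedral complex with at least $v$ vertices, in which each $k$-face has at most $k+t$ vertices. Then $\Ind(\Gamma)$ is a minor of $Y$ for some graph $\Gamma$ with $v$ vertices and maximum degree at most $5t$.
\end{lemma}

\begin{proof}
Order the $k$-faces as $H_0,H_1,\ldots$ so that each one after $H_0$ shares a $(k-1)$-face with an earlier one. Let $s$ be the least index such that $H_0\cup\cdots\cup H_s$ has at least $v$ vertices. Then $s\ge1$, and $P=V(H_0\cup\cdots\cup H_{s-1})$ has at most $k+t+1$ elements. By Lemma \ref{flag}, a $(k-1)$-face has at least $k$ vertices. So each $H_i$ with $i\le s$ has at least $k$ vertices in $P$, and
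\begin{equation}
\label{outside}
|P-V(H_i)|\le t+1.
\end{equation}

Choose a set $W$ of $v$ vertices with $P\subset W\subset V(H_0\cup\cdots\cup H_s)$. For each $w\in W$, let $H_i$ be the first face containing $w$, and choose a flag of $H_i$ with $F_0=w$. Let $T_w$ be the union of those classes of this flag which have exactly one element. There are $k+1$ classes and at most $k+t$ vertices. Hence at most $t-1$ classes have more than one element, and these contain at most $2t-2$ vertices in total. Together with \eqref{outside}, this gives
\[
w\in T_w,\qquad|T_w|\ge k+2-t,\qquad|P-T_w|\le3t-1.
\]
By Lemma \ref{flag}, $Y[S]$ is acyclic for every non-empty $S\subset T_w$.

Fix a vertex $w_0$ of $H_0$, and put $T=T_{w_0}$. Then $T\subset P$ and $|W-T|\le2t$. Let $\Gamma$ be the graph on $W$ in which each $w\in W-T$ is joined to all other elements of $W-T$ and to all elements of $T-T_w$, and which has no other edges. The elements of $T$ have degree at most $2t$, and the others have degree at most $(2t-1)+(3t-1)$. An independent set $S$ is contained either in $T$ or in some $T_w$, so $Y[S]$ is acyclic unless $S$ is empty. Thus $\Ind(\Gamma)$ is a minor of $Y$.
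\end{proof}

\begin{proposition}
\label{graph minor}
Let $m,t\ge1$, and let $X$ be a strongly connected $m$-dimensional polyhedral complex with at least $m+t+1$ vertices. Then $\Ind(\Gamma)$ is a minor of $X$ for some graph $\Gamma$ with $m+t+1$ vertices and maximum degree at most $5t$. If $t=1$, we can take $\Gamma$ of maximum degree $1$.
\end{proposition}

\begin{proof}
Call a face $H$ \emph{large} if it has at least $\dim H+t+1$ vertices. Suppose first that no face is large. Then Lemma \ref{small faces} applies to $Y=X$ with $v=m+t+1$. Moreover, $X$ has more than one $m$-face, so $\Delta^{m-1}*[2]$ is a minor by Proposition \ref{basic minors}. This is the independence complex of a graph with $m+2$ vertices and one edge, which settles the case $t=1$.

Now suppose that there is a large face. Let $H$ be a minimal one, and put $h=\dim H$. Then $h\ge2$. Since $H$ lies in an $m$-face, we can apply Proposition \ref{basic minors} (1) $m-h$ times. So it suffices to find a minor $\Ind(\Gamma)$ of $H$ such that $\Gamma$ has $h+t+1$ vertices and satisfies the degree bound. The sphere $\partial H$ is strongly connected and has no large face. Hence Lemma \ref{small faces}, with $k=h-1$ and $v=k+t+2$, provides such a graph of maximum degree at most $5t$.

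Finally, let $t=1$. Every $j$-face of $\partial H$ then has exactly $j+1$ vertices. By induction on $j$, its boundary is a simplicial $(j-1)$-sphere on $j+1$ vertices, so the face is a simplex. Thus $\partial H$ is a simplicial sphere with at least $h+2$ vertices.

The link of each $(h-3)$-simplex of $\partial H$ is a cycle, where for $h=2$ we use the empty simplex. We claim that one of these cycles has length at least $4$. Suppose that all are triangles, and let $R\cup a$ and $R\cup b$ be adjacent facets. For each $c\in R$, the link of $R-c$ contains the edges $ac$ and $bc$, hence also $ab$. So $\partial H$ contains the whole boundary of the simplex $R\cup\{a,b\}$. Being strongly connected with two facets on each ridge, it coincides with this boundary, which has only $h+1$ vertices. This proves the claim.

Therefore $\partial H$ contains the join of $\Delta^{h-3}$ with a cycle of length at least $4$. Divide the vertices of this cycle into four non-empty arcs. Each arc, and each union of two consecutive arcs, spans a path in the cycle. The joins of these paths with faces of $\Delta^{h-3}$, together with the faces themselves, are acyclic carriers showing that $\Delta^{h-3}*[2]*[2]$ is a minor of $H$. This is the independence complex of a graph with $h+2$ vertices and two disjoint edges, completing the proof.
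\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main 2}}\label{Proofs}

This section passes from minors to Tverberg points. The \emph{deleted join} $J_r(X)$ is the subcomplex of the $r$-fold join of $X$ formed by the cells $\sigma_1*\cdots*\sigma_r$, where the $\sigma_i$ are pairwise disjoint faces, some of which may be empty. The \emph{deleted product} $\Conf_r(X)\subset X^r$ is formed by the products of $r$ pairwise disjoint non-empty faces. We call a space \emph{$j$-acyclic} if its reduced mod $p$ homology vanishes in degrees at most $j$.

The complex $J_r(\Ind(\Gamma))$ consists of the proper partial colorings of $\Gamma$ with $r$ colors. Its connectivity underlies the theory of Tverberg graphs, due to Hell \cite{H} and Engstr\"om \cite{E}; see \cite{BB} for recent work. We need a bound which is linear in the degree. The proof is a weighted form of the nerve argument used for chessboard complexes in \cite{BLVZ}.

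\begin{lemma}
\label{coloring}
Let $\Gamma$ be a graph with $v$ vertices and maximum degree at most $\delta$, where $\delta\ge1$. If $r\ge3\delta$, then $J_r(\Ind(\Gamma))$ is $(v-2)$-acyclic.
\end{lemma}

\begin{proof}
More generally, give each vertex $a$ of $\Gamma$ a finite list $\Lambda_a$ of colors, and let $C(\Gamma,\Lambda)$ be the complex of proper partial colorings from these lists. Its vertices are the pairs $(a,c)$ with $c\in\Lambda_a$. Put
\[
\nu_a=\min\left\{1,\max\left\{0,\frac{|\Lambda_a|-2\deg a}{\delta}\right\}\right\},\qquad\nu=\sum_a\nu_a.
\]
We prove by induction on the number of vertices that $\widetilde{H}_i(C(\Gamma,\Lambda);\Z/p)=0$ for $i<\nu-1$. Here the empty complex has reduced homology in degree $-1$.

There is nothing to prove if $\nu=0$. Otherwise, choose $a$ with $\nu_a>0$. Since $|\Lambda_a|>\deg a$, every partial coloring in which $a$ is uncolored extends to $a$. So the closed stars of the vertices $(a,c)$, for $c\in\Lambda_a$, cover $C(\Gamma,\Lambda)$.

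Each star is a cone. The intersection of $q\ge2$ stars is $C(\Gamma-a,\Lambda')$, where $\Lambda'$ is obtained by deleting the $q$ colors from the lists of the neighbors of $a$. The degree of each neighbor $b$ drops by one, and so $\nu_b$ drops by at most $(q-2)/\delta$. There are at most $\delta$ neighbors, and $\nu_a\le1$. Thus the weight of $(\Gamma-a,\Lambda')$ is at least $\nu-q+1$. By induction, the intersection has no reduced homology in degrees less than $\nu-q$. In the Mayer-Vietoris spectral sequence of the augmented chain complexes, $\widetilde{H}_j$ of a $q$-fold intersection contributes to total degree $j+q-1$. Hence nothing contributes to degrees less than $\nu-1$, and the induction is complete.

When all lists equal $\{1,\ldots,r\}$ and $r\ge3\delta$, we have $\nu=v$. This proves the lemma.
\end{proof}

Let $G$ be the elementary abelian $p$-group of order $r$. Identifying $\{1,\ldots,r\}$ with $G$, we let $G$ act on $J_r(X)$ and $\Conf_r(X)$ by permuting the factors. These actions are free on cells. Volovikov's \emph{index} $\ind(Y)$ of a $G$-space $Y$ is the supremum of all $j$ such that $H^*(BG;\Z/p)\to H^*_G(Y;\Z/p)$ is injective in degrees at most $j$. We use the following properties; see \cite{V2} and \cite[Section 3]{KM}.

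\begin{proposition}
\label{index}
\begin{enumerate}
\item A $G$-map $Y\to Z$ gives $\ind(Y)\le\ind(Z)$.
\item A $j$-acyclic $G$-space has index at least $j+1$.
\item If $G$ acts orthogonally on $S^j$ without fixed points, then $\ind(S^j)=j$.
\end{enumerate}
\end{proposition}

\begin{lemma}
\label{index minor}
If $K$ is a minor of $X$, then for all $j$,
\[
\ind(J_r(K)_j)\le\ind(J_r(X)_j)\quad\text{and}\quad\ind(\Conf_r(K)_j)\le\ind(\Conf_r(X)_j).
\]
\end{lemma}

\begin{proof}
Up to a shift of degrees, the augmented chain complex of a join is the tensor product of those of its factors. The map $\varphi$ sends disjoint simplices to chains supported on disjoint subcomplexes. So $\varphi^{\otimes r}$ restricts to a $G$-equivariant, augmentation preserving chain map from $J_r(K)_j$ to $J_r(X)_j$.

For a complex on whose cells $G$ acts freely, equivariant cohomology is computed by the equivariant cellular cochains. The map from $H^*(BG;\Z/p)$ is induced by an augmentation preserving equivariant chain map to a free resolution of $\Z/p$, and such a chain map is unique up to equivariant chain homotopy. Hence the map from $H^*(BG;\Z/p)$ to $H_G^*(J_r(K)_j;\Z/p)$ factors through $H_G^*(J_r(X)_j;\Z/p)$. This gives the first inequality. The second is proved in the same way, using tensor products of the unaugmented complexes.
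\end{proof}

We say that $X$ is \emph{strictly $(d,r)$-Tverberg} if the faces in the definition of the Tverberg property can always be chosen so that
\[
\dim\sigma_1+\cdots+\dim\sigma_r\le d(r-1).
\]

\begin{lemma}
\label{Tverberg minor}
Let $K$ be a minor of $X$. If $J_r(K)$ is $(N-1)$-acyclic, or $\Conf_r(K)$ is $(d(r-1)-1)$-acyclic, then $X$ is strictly $(d,r)$-Tverberg.
\end{lemma}

\begin{proof}
Suppose that $f\colon X\to\R^d$ violates the conclusion. Then the $G$-map
\[
J_r(X)_N\to(\R^{d+1})^r,\quad t_1x_1+\cdots+t_rx_r\mapsto\bigl((t_i,t_if(x_i))\bigr)_{i=1}^r
\]
misses the diagonal. Indeed, a point sent to the diagonal has all $t_i=1/r$ and $f(x_1)=\cdots=f(x_r)$, and its cell satisfies $\sum_i\dim\sigma_i\le N-r+1=d(r-1)$.

The complement of the diagonal retracts equivariantly onto a sphere $S^{N-1}$ without fixed points. So $\ind(J_r(X)_N)\le N-1$. If $J_r(K)$ is $(N-1)$-acyclic, then so is its $N$-skeleton, and this contradicts Proposition \ref{index} and Lemma \ref{index minor}. In the second case, we argue in the same way with the $G$-map $\Conf_r(X)_{d(r-1)}\to S^{d(r-1)-1}$ obtained from $(f(x_1),\ldots,f(x_r))$.
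\end{proof}

We can now prove the two Tverberg theorems. In both, we obtain the strict Tverberg property.

\begin{proof}[Proof of Theorem \ref{main}]
The condition on the number of vertices is necessary by Example \ref{few vertices}. Suppose that $X$ has at least $N+1$ vertices.

If $\dim X\ge N$, then $\Delta^N$ is a minor of $X$ by Proposition \ref{basic minors}. Its deleted join is the $(N+1)$-fold join of $[r]$, which is $(N-1)$-acyclic.

Otherwise, put $t=N-\dim X$. By assumption, either $t=1$ or $r\ge15t$. In both cases, Proposition \ref{graph minor} gives a minor $\Ind(\Gamma)$ of $X$ such that $\Gamma$ has $N+1$ vertices and maximum degree at most $r/3$. By Lemma \ref{coloring}, its deleted join is $(N-1)$-acyclic.

In either case, $X$ is strictly $(d,r)$-Tverberg by Lemma \ref{Tverberg minor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
We apply Corollary \ref{homology minors} with $m=N-1$. For $r\ge3$, the minor $\Delta^{N-2}*[2]$ is the independence complex of a graph with $N+1$ vertices and one edge. So its deleted join is $(N-1)$-acyclic by Lemma \ref{coloring}.

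For $r=2$, we have $m=d$, and one of $\partial\Delta^{d+1}$ and $\Delta^{d-1}*[3]$ is a minor. The deleted product $\Conf_2(\partial\Delta^{d+1})=\Conf_2(\Delta^{d+1})$ is a $d$-sphere. Since $J_2$ commutes with joins and $J_2([3])$ is a hexagon, we also have $J_2(\Delta^{d-1}*[3])\cong S^{d-1}*S^1=S^N$.

In every case, Lemma \ref{Tverberg minor} shows that $X$ is strictly $(d,r)$-Tverberg.
\end{proof}

\section{Embeddings and chirality}\label{Chirality}

This section proves Theorems \ref{ball} and \ref{chiral}, so let $r=p=2$. We use Flores' homeomorphism $J_2(\Delta^{2n+2}_n)\cong S^{2n+1}$, which holds for $n=0$ as well; see \cite{F} and \cite[Section 5.6]{M}.

\begin{proof}[Proof of Theorem \ref{ball}]
If $X_n\subset\partial X$, then $X_n$ is a proper subset of $S^{2n}$, and so it embeds into $\R^{2n}$. Conversely, let $F$ be a face of dimension $k\le n$ not contained in $\partial X$. Every $2n$-face containing $F$ lies in exactly two $(2n+1)$-faces. So Proposition \ref{cycle} applies to the set of all $(2n+1)$-faces containing $F$, and $K=\Delta^k*\partial\Delta^{2n+1-k}$ is a minor of $X$.

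The complex $K$ has $2n+3$ vertices, and its only minimal non-face has $2n+2-k\ge n+2$ vertices. Hence $K_n=\Delta^{2n+2}_n$, and this is a minor of $X_n$. By Lemma \ref{Tverberg minor}, $X_n$ is $(2n,2)$-Tverberg. In particular, it does not embed into $\R^{2n}$.
\end{proof}

For chirality, we follow the argument of \cite{FH,KM}. Let $\rho$ denote the reflection in the last coordinate. The next lemma is a special case of \cite[Lemma 4.1]{KM}.

\begin{lemma}
\label{product}
Let $Y$ be a finite free $\Z/2$-complex with $\ind(Y)\ge j$. If a continuous map $h\colon Y\times S^1\to\R^{j+1}$ satisfies $h(-y,u)=-h(y,u)$ and $h(y,-u)=\rho h(y,u)$, then $h$ has a zero.
\end{lemma}

\begin{proof}
The map $h$ is a section of a vector bundle over $Y/(\Z/2)\times\R P^1$. The top Stiefel-Whitney class of this bundle is $\alpha^j(\alpha+\beta)$, where $\alpha$ and $\beta$ are the classes of the two double coverings. Since $\alpha^j\ne0$ and $\beta\ne0$, this class is non-zero by the K\"unneth formula.
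\end{proof}

\begin{proof}[Proof of Theorem \ref{chiral}]
By Corollary \ref{homology minors}, one of $\Delta^{2n+2}_n$ and $\Delta^{2n}_{n-1}*[3]$ is a minor of $X_n$. The deleted join of each is a $(2n+1)$-sphere. So $\ind(J_2(X_n))\ge2n+1$ by Lemma \ref{index minor}.

Suppose that an embedding $f\colon X_n\to\R^{2n+1}$ is isotopic to $\rho f$. The isotopy followed by its mirror image is a family of embeddings $f_u$, indexed by $u\in S^1$, such that $f_{-u}=\rho f_u$. Define $h\colon J_2(X_n)\times S^1\to\R^{2n+2}$ by
\[
h(t_1x_1+t_2x_2,u)=\bigl(t_1-t_2,\ t_1f_u(x_1)-t_2f_u(x_2)\bigr).
\]
By Lemma \ref{product}, $h$ has a zero. At this zero, $t_1=t_2=1/2$ and $f_u(x_1)=f_u(x_2)$, although $x_1$ and $x_2$ lie in disjoint faces. This contradicts the injectivity of $f_u$.
\end{proof}

\section{Constraint method}\label{Constraint method}

This section deduces Theorem \ref{vKF} by the constraint method of Blagojevi\'c, Frick and Ziegler \cite{BFZ}, in the form used in \cite[Section 5]{KM}.

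\begin{proof}[Proof of Theorem \ref{vKF}]
By the proofs of Theorems \ref{main} and \ref{main 2}, $X$ is strictly $(d+1,r)$-Tverberg. Let $f\colon X_n\to\R^d$ be a continuous map. Extend it to $X$, and choose a continuous function $c\colon X\to\R$ whose zero set is $X_n$.

Applying the strict Tverberg property to $(f,c)$, we get pairwise disjoint faces $\sigma_i$ and points $x_i\in\sigma_i$ at which $(f,c)$ takes a common value, such that
\[
\dim\sigma_1+\cdots+\dim\sigma_r\le(r-1)(d+1)<r(n+1).
\]
Some $\sigma_i$ therefore has dimension at most $n$, and so the common value of $c$ is zero. Thus every $x_i$ lies in $X_n$. The smallest faces containing $x_1,\ldots,x_r$ are then pairwise disjoint faces of $X_n$ whose images under $f$ have a common point, completing the proof.
\end{proof}

\end{document}
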